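\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[hmarginratio={1:1},vmarginratio={1:1},textwidth=410pt,heightrounded]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Eff}{\Lambda_{\mathrm{eff}}}
\newcommand{\NS}{\mathrm{NS}}

\title[Constancy of the $b$-constant]{A short proof of the constancy of Manin's $b$-constant in families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short proofs of Sengupta's theorems that the $b$-constant takes a single value on the very general fibers of a projective family, and on the general fibers when these are uniruled and the divisor is nef. In the second case we use one minimal model of the geometric generic fiber, and reduce the statement to the generic constancy of the rank of a map of vector bundles.
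\end{abstract}

\maketitle

\section{Introduction}

Consider a big $\Q$-divisor $L$ on a smooth projective variety $X$ over an algebraically closed field of characteristic $0$. Write $\Eff(X)$ for the pseudo-effective cone in $N^1(X)=\NS(X)\otimes\R$. The $a$-constant of $(X,L)$ is the threshold
\[a(X,L)=\min\{s\in\R \mid K_X+sL\in\Eff(X)\}.\]
Up to sign it is Fujita's Kodaira energy [Fuj92]. If $F$ is the smallest supported face of $\Eff(X)$ that contains $K_X+a(X,L)L$, the $b$-constant ([FMT89], [BM90]) is
\[b(X,L)=\dim N^1(X)-\dim\mathrm{span}(F).\]
When $X$ is singular, both constants are computed on a resolution.

Lehmann and Tanimoto asked in [LT17] how the $b$-constant varies in a family. Sengupta [Sen19] answered with the two theorems below, and our purpose is to give simpler proofs of them. For a point $t$ of the base, closed or not, $X_{\bar t}$ is the geometric fiber and $L_{\bar t}$ is the restriction of $L$ to it. The generic point is denoted by $\eta$.

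\begin{thm}\label{thm:verygeneral}
Let $k$ be an algebraically closed field of characteristic $0$. Suppose that $f:X\to T$ is a projective morphism of $k$-varieties with geometrically integral generic fiber, and that $L$ is an $f$-big $\Q$-Cartier $\Q$-divisor. Then
\[a(X_{\bar t},L_{\bar t})=a(X_{\bar\eta},L_{\bar\eta})\quad\text{and}\quad b(X_{\bar t},L_{\bar t})=b(X_{\bar\eta},L_{\bar\eta})\]
for every $t$ outside a countable union of proper closed subvarieties of $T$.
\end{thm}

The main result concerns uniruled fibers.

\begin{thm}\label{thm:general}
In the setting of Theorem \ref{thm:verygeneral}, assume also that $L$ is $f$-nef and that the fibers of $f$ are uniruled. Then
\[a(X_{\bar t},L_{\bar t})=a(X_{\bar\eta},L_{\bar\eta})\quad\text{and}\quad b(X_{\bar t},L_{\bar t})=b(X_{\bar\eta},L_{\bar\eta})\]
for every $t$ outside a proper closed subset of $T$.
\end{thm}

A countable union is needed in Theorem \ref{thm:verygeneral}, as families of K3 surfaces show. In Theorem \ref{thm:general}, the statement about $a$ is due to Lehmann and Tanimoto, who derived it from the invariance of log plurigenera [HMX13]. They also proved the statement about $b$ when the adjoint divisor has Iitaka dimension $0$ [LT17, Theorem 4.3, Proposition 4.4]. The general case is quoted in [LT19] and [LST22], and we know of no proof other than Sengupta's. For families of Fano type the whole effective cone is generically constant [CLZ25]. This fails for uniruled families, where even the Picard rank can jump on a dense set.

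The interest of these results comes from Manin's conjecture. For a Fano variety over a number field, it predicts that the number of rational points of $L$-height at most $B$, outside a thin set, grows like $cB^{a}(\log B)^{b-1}$, with $a$ and $b$ computed over that field. To compare the prediction for a variety with the predictions for its subvarieties, one has to control $a$ and $b$ in families (see [LT17], [LST22]).

We now describe the argument. Sengupta proves Theorem \ref{thm:general} by running a minimal model program over $T$. He compares it step by step with programs on the fibers, using the local system of N\'eron--Severi spaces and the openness of $\Q$-factoriality from [KM92]. He then extends Deligne's invariant cycles theorem to a singular setting, expresses $b$ as the dimension of a space of monodromy invariants, and concludes with Verdier's topological triviality theorem.

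We keep his idea of computing $b$ by restricting divisors to a fiber $Y$ of the canonical fibration, and shorten the rest by two observations.
\begin{itemize}
\item The formula for $b$ does not need a $\Q$-factorial minimal model. It follows, by one inequality of intersection numbers, from three conditions on a smooth model (Definition \ref{def:adjoint}). These conditions pass from the generic fiber to general fibers by spreading out, and they determine $a$ as well.
\item The map $N^1(X)\to N^1(Y)$ has the same rank as $H^1(X,\Omega^1_X)\to H^1(Y,\Omega^1_Y)$. In a family the latter comes from a map of coherent sheaves, so its rank is generically constant. There is no need to identify its image.
\end{itemize}
As a result we use none of the tools listed in the previous paragraph. We also do not need invariance of plurigenera, rational connectedness of $Y$, or a separate treatment of Iitaka dimension $0$. We do still use [BCHM10], once, on a single variety. The other inputs are Kawamata--Viehweg vanishing, the rationality of klt singularities and classical Hodge theory. Theorem \ref{thm:verygeneral} needs only descent to a countable field.

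Section 2 collects standard facts and treats a single variety. Theorem \ref{thm:verygeneral} is proved in Section 3 and Theorem \ref{thm:general} in Section 4.

\section{Preliminaries}

Varieties are integral, and ground fields are algebraically closed of characteristic $0$. The results that we quote over $\CC$ hold over every such field by the Lefschetz principle.

\subsection{N\'eron--Severi spaces}
On a smooth projective variety $X$, a divisor is numerically trivial exactly when a multiple of it is algebraically trivial. So $N^1(X)$ is also the space of $\R$-divisors modulo numerical equivalence.

\begin{rem}\label{rem:field}
For an extension $k\subset k'$ of algebraically closed fields, the map $N^1(X)\to N^1(X_{k'})$ is an isomorphism that identifies the pseudo-effective cones. It is injective because it preserves intersection numbers. Moreover, an effective divisor on $X_{k'}$ spreads out to a flat family of effective divisors over a $k$-variety, and so is algebraically equivalent to the member over a $k$-point.
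\end{rem}

\begin{rem}\label{rem:index}
Let $A$ be ample on a smooth projective variety $Y$ of dimension $d\geq 1$. We recall two standard facts. They are obvious for curves, and follow from the Hodge index theorem when $d\geq 2$.
\begin{itemize}
\item[(a)] The degree $\alpha\cdot A^{d-1}$ is positive on $\Eff(Y)\setminus\{0\}$. Hence effective classes whose degrees tend to $0$ tend to $0$ in $N^1(Y)$.
\item[(b)] In a smooth projective family over a variety, an $\R$-divisor that is numerically trivial on one geometric fiber is so on all of them.
\end{itemize}
For (a), if $\alpha\in\Eff(Y)$ has degree $0$, then $\alpha\cdot(A\pm\beta)\cdot A^{d-2}\geq0$ for all small $\beta$. So $\alpha\cdot\beta\cdot A^{d-2}=0$ for all $\beta$, and $\alpha=0$. For (b), note that $\alpha=0$ is equivalent to $\alpha\cdot A^{d-1}=\alpha^2\cdot A^{d-2}=0$, and these numbers are constant in the family.
\end{rem}

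\subsection{The two constants}
A supported face of $\Eff(X)$ is its intersection with the kernel of a linear form that is nonnegative on $\Eff(X)$. If a sum of pseudo-effective classes lies in such a face, so does each summand.

The constants $a$ and $b$ do not change under pull-back by a birational morphism of smooth projective varieties [HTT15, Propositions 2.7 and 2.10]. This is what makes them well defined for singular varieties. By Remark \ref{rem:field} they do not change under extension of the ground field either. If $X$ is smooth and uniruled, then $K_X$ has negative degree on a free rational curve. So $K_X$ is not pseudo-effective, and $a(X,L)>0$.

\begin{rem}\label{rem:smooth}
In proving either theorem we may assume that $f$ is smooth with integral geometric fibers and that every $L_{\bar t}$ is big. Indeed, after shrinking $T$, a resolution of $X$ is smooth over $T$ and restricts to a resolution of each $X_{\bar t}$. A decomposition of $L_\eta$ as ample plus effective also extends over a dense open subset of $T$.
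\end{rem}

\subsection{Minimal models and adjoint fibrations}
We use the existence of good minimal models in the following form.

\begin{thm}[{[BCHM10, Theorem 1.2 and Corollary 3.9.2]}]\label{thm:bchm}
Let $X$ be smooth and projective. Let $\Delta$ be a big effective $\R$-divisor such that $(X,\Delta)$ is klt and $K_X+\Delta$ is pseudo-effective. There is a birational contraction $\phi:X\dashrightarrow X'$ to a $\Q$-factorial projective variety with the following properties, where $\Delta'=\phi_*\Delta$.
\begin{itemize}
\item[(a)] The pair $(X',\Delta')$ is klt, and $K_{X'}+\Delta'\sim_\R\pi'^*H$. Here $\pi':X'\to Z$ is a morphism to a projective variety with $\pi'_*\cO_{X'}=\cO_Z$, and $H$ is an ample $\R$-divisor.
\item[(b)] On a common resolution $p:W\to X$, $q:W\to X'$, the divisor $p^*(K_X+\Delta)-q^*(K_{X'}+\Delta')$ is effective and $q$-exceptional. Its support contains the strict transform of every $\phi$-exceptional divisor.
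\end{itemize}
\end{thm}

The next definition records all that we retain of $X'$. Condition (3) takes the place of $\Q$-factoriality.

\begin{defn}\label{def:adjoint}
Let $L$ be a big $\Q$-divisor on a smooth projective variety $X$, and let $a\in\R$. Let $\pi:X\to Z$ be a surjective morphism to a projective variety, with geometric generic fiber $Y$, and let $E_1,\dots,E_m$ be prime divisors on $X$. We call $(\pi,E_1,\dots,E_m)$ an \emph{adjoint fibration} for $K_X+aL$ if:
\begin{itemize}
\item[(1)] $K_X+aL\sim_\R\pi^*H+\sum e_iE_i$, where $H$ is an ample $\R$-divisor and all $e_i>0$;
\item[(2)] $Y$ is connected of dimension $d\geq1$, and $H^1(Y,\cO_Y)=H^2(Y,\cO_Y)=0$;
\item[(3)] there are an ample $\Q$-divisor $A$ on $X$ and an effective $\Q$-divisor $G$ supported in $\bigcup E_i$ such that $B=A+G$ is semi-ample and $(E_i\cdot B^{d-1})_Y=0$ for all $i$.
\end{itemize}
\end{defn}

We allow $m=0$, and we allow $Z$ to be a point. The fiber $Y$ is a smooth projective variety over $\overline{k(Z)}$, and $(\ \cdot\ )_Y$ denotes the intersection number of the pull-backs to $Y$.

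\begin{prop}\label{prop:exist}
Let $L$ be a big and nef $\Q$-divisor on a smooth projective variety $X$, with $a=a(X,L)>0$. Then there is a birational morphism $p:W\to X$, with $W$ smooth and projective, such that $K_W+ap^*L$ has an adjoint fibration.
\end{prop}

\begin{proof}
Since $L$ is big and nef, there is an effective $\Delta\sim_\R aL$ with $(X,\Delta)$ klt (see [KM98, Proposition 2.61]). Apply Theorem \ref{thm:bchm}. Put $\pi=\pi'\circ q$, and let $E_1,\dots,E_m$ be all the $q$-exceptional prime divisors.

(1) Add $K_W-p^*K_X$ to the divisor in Theorem \ref{thm:bchm}(b). Since $X$ is smooth, $K_W-p^*K_X$ is effective and its components are exactly the $p$-exceptional divisors. These are $q$-exceptional because $\phi$ is a contraction. Every other $E_i$ is the strict transform of a $\phi$-exceptional divisor. So the sum is $\sum e_iE_i$ with all $e_i>0$, which gives (1).

(2) The fibers of $\pi$ are connected. If $d=0$, then $K_W+ap^*L$ would be big by (1), contrary to the minimality of $a$. Write the big divisor $\Delta'$ as $\Delta'\sim_\R P+N$, with $P$ ample and $N$ effective. For small $\epsilon>0$ put $\Gamma=(1-\epsilon)\Delta'+\epsilon N$. Then $(X',\Gamma)$ is klt and
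\[-(K_{X'}+\Gamma)\sim_\R\epsilon P-\pi'^*H\]
is $\pi'$-ample. Both properties persist when we perturb the coefficients of $\Gamma$ to rational numbers. Hence $R^i\pi'_*\cO_{X'}=0$ for $i>0$, by Kawamata--Viehweg vanishing [KMM87, Theorem 1-2-5]. Klt singularities are rational [KM98, Theorem 5.22], so $R^i\pi_*\cO_W=0$ for $i>0$. Flat base change now gives (2).

(3) Take an effective ample divisor $A_0$ on $W$ having no $E_i$ as a component. As $X'$ is $\Q$-factorial, we can write $q^*q_*A_0=A_0+G$, with $G$ effective and $q$-exceptional. Choose an ample divisor $C$ on $X'$ such that $q_*A_0+C$ is ample. Then $A=A_0+q^*C$ is ample and $B=A+G=q^*(q_*A_0+C)$ is semi-ample. Each $q(E_i)$ meets the geometric generic fiber of $\pi'$ in dimension at most $d-2$, so $(E_i\cdot B^{d-1})_Y=0$ by the projection formula.
\end{proof}

An adjoint fibration determines both constants. The formula below is a version of [HTT15, Proposition 2.18] and [LTT18, Corollary 3.9, Lemma 3.10], and the description of $\ker r$ by vertical divisors appears in the proof of [LTT18, Theorem 4.5]. Those arguments go through a minimal model and the local polyhedrality of $\Eff(X)$. Here we use only Definition \ref{def:adjoint}.

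\begin{prop}\label{prop:formula}
Let $(\pi,E_1,\dots,E_m)$ be an adjoint fibration for $K_X+aL$. Let $r:N^1(X)\to N^1(Y)$ be the restriction map, and let $V\subset N^1(X)$ be the span of the $E_i$. Then
\[a(X,L)=a\qquad\text{and}\qquad b(X,L)=\mathrm{rk}(r)-\dim r(V).\]
\end{prop}

\begin{proof}
Put $D=K_X+aL$ and $\sigma(\alpha)=(\alpha\cdot B^{d-1})_Y$. The morphism $Y\to X$ is flat. So effective divisors pull back to effective divisors, and divisors without common components pull back to divisors without common components. Since $B$ is nef, $\sigma\geq0$ on $\Eff(X)$. By (3) and (1), $\sigma$ vanishes on $V$ and on $D$.

If $M$ is an effective $\R$-divisor having no $E_i$ as a component, then $M|_Y\cdot G|_Y$ is an effective cycle. As $A$ and $B$ are nef and $B-A=G$, we get
\begin{equation}\label{eq:key}\tag{$*$}
\sigma(M)-(M\cdot A^{d-1})_Y=\sum_{j=0}^{d-2}(M\cdot G\cdot A^j\cdot B^{d-2-j})_Y\geq0.
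\end{equation}
Taking $M\sim_\Q A$ shows that $\sigma\neq0$. Hence $\sigma$ is positive on the interior of $\Eff(X)$, and in particular on $L$. So $\sigma(K_X+sL)<0$ for $s<a$, while $D$ is pseudo-effective by (1). This proves $a(X,L)=a$.

Let $F$ be the smallest supported face containing $D$. The formula for $b$ follows once we show that
\[\mathrm{span}(F)=V+\ker r.\]

Let $\alpha\in F$. Then $\sigma(\alpha)=0$, by the minimality of $F$. Write $\alpha=\lim\,(M_n+v_n)$, where $v_n\in V$ and $M_n$ is effective with no $E_i$ as a component. Then $\sigma(M_n)\to0$, so $r(M_n)\to0$ by \eqref{eq:key} and Remark \ref{rem:index}(a). Thus $r(\alpha)=\lim r(v_n)$ lies in $r(V)$, that is, $\alpha\in V+\ker r$.

Conversely, every $E_i$ lies in $F$ by (1). So does every prime divisor $M$ with $\pi(M)\neq Z$. Indeed, $M\leq\pi^*H'$ for some effective Cartier divisor $H'$ on $Z$, and $H-\epsilon H'$ is ample for small $\epsilon>0$, so $D-\epsilon M$ is pseudo-effective. It remains to see that these vertical divisors span $\ker r$. Since $r$ is defined over $\Q$, its kernel is spanned by integral divisors $M$ with $M|_Y\equiv0$. As $H^1(Y,\cO_Y)=0$, some multiple $nM$ is linearly trivial on $Y$. By flat base change it is linearly trivial on the generic fiber of $\pi$, and so it is linearly equivalent to a combination of vertical divisors.
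\end{proof}

\subsection{Restriction of Hodge classes}
The following lemma rests on the standard fact that Hodge classes lift along surjections of polarizable Hodge structures, which is also used in [Sen19, Lemma 2.11].

\begin{lem}\label{lem:hodge}
Let $j:Y\to X$ be a morphism of smooth projective varieties with $H^2(Y,\cO_Y)=0$. Then the pull-back maps
\[N^1(X)\to N^1(Y)\qquad\text{and}\qquad H^1(X,\Omega^1_X)\to H^1(Y,\Omega^1_Y)\]
have the same rank.
\end{lem}

\begin{proof}
Neither rank changes under extension of algebraically closed fields, and $j$ is defined over a countable field, so we may work over $\CC$. The Hodge structure $H^2(X,\Q)$ is polarizable. Hence $H^2(X,\Q)=\ker j^*\oplus C$ for a Hodge substructure $C$ [Voi02, Lemma 7.26]. Now $C$ embeds in $H^2(Y,\Q)$, which is purely of type $(1,1)$. By the Lefschetz theorem on $(1,1)$-classes,
\[C\otimes\CC\subset\NS(X)\otimes\CC\subset H^{1,1}(X)\subset H^2(X,\CC).\]
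The first and the last of these spaces have the same image under $j^*$, and therefore so do the middle two.
\end{proof}

\section{Very general fibers}

We use a standard descent argument (see [Via13, Lemma 2.1]). Sengupta also descends to a countable field, after analyzing how $a$, $b$ and the Picard rank specialize. That analysis can be omitted.

\begin{proof}[Proof of Theorem \ref{thm:verygeneral}]
Make the reduction of Remark \ref{rem:smooth}. The family and the divisor $L$ come by base change from a smooth projective family $X_0\to T_0$ and a divisor $L_0$ over a countable algebraically closed field $k_0\subset k$. The variety $T_0$ has only countably many proper closed subvarieties. Let $\Sigma\subset T$ be the union of their base changes to $k$.

A point $t\notin\Sigma$ maps to the generic point $\eta_0$ of $T_0$. So $(X_{\bar t},L_{\bar t})$ is obtained from $(X_{0,\bar\eta_0},L_{0,\bar\eta_0})$ by an extension of algebraically closed fields. By Remark \ref{rem:field}, $a$ and $b$ are constant on $T\setminus\Sigma$, and this set contains $\eta$.
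\end{proof}

\section{Families with uniruled fibers}

\begin{proof}[Proof of Theorem \ref{thm:general}]
Make the reduction of Remark \ref{rem:smooth}. The variety $X_{\bar\eta}$ is uniruled. This is so even if the hypothesis is imposed only at closed points, since uniruledness is invariant in smooth projective families [Kol96, IV.1.10]. Hence $a=a(X_{\bar\eta},L_{\bar\eta})>0$, and Proposition \ref{prop:exist} gives an adjoint fibration on a smooth model of $X_{\bar\eta}$.

\smallskip
\emph{Step 1. Spreading out.}
The model, the fibration, and the divisors and linear equivalence of Definition \ref{def:adjoint} are defined over a finite extension of $k(T)$. We may replace $T$ by its normalization in this extension, because a finite surjection preserves geometric fibers and maps proper closed subsets to proper closed subsets. After shrinking $T$, all these data extend over $T$. By birational invariance we may replace $X$ by the extended model. We then have projective surjective morphisms of varieties
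\[X\xrightarrow{\ \pi\ }Z\xrightarrow{\ g\ }T,\]
with $T$ and $f=g\circ\pi$ smooth, together with divisors $H$, $E_i$, $A$, $G$ and $B=A+G$.

Geometric integrality, ampleness and global generation extend from the generic fiber to the fibers over a dense open set [EGA, \S\S8--9]. So we may assume that, for every $t\in T$, the scheme $Z_{\bar t}$ is integral, the $E_{i,\bar t}$ are prime divisors, $H_{\bar t}$ and $A_{\bar t}$ are ample, $B_{\bar t}$ is semi-ample, and condition (1) holds on $X_{\bar t}$.

\smallskip
\emph{Step 2. An open subset of $Z$.}
For $z\in Z$, write $Y_{\bar z}$ for the geometric fiber of $\pi$. At the generic point of $Z$ this is the variety $Y$ of our adjoint fibration. By generic smoothness and semicontinuity, there is a dense open $U\subset Z$ over which $\pi$ is smooth and every $Y_{\bar z}$ satisfies condition (2). Intersection numbers are constant in this family, so $(E_i\cdot B^{d-1})_{Y_{\bar z}}=0$ for all $z\in U$.

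For $z\in U$ and $t=g(z)$, let
\[r_z:N^1(X_{\bar t})\longrightarrow N^1(Y_{\bar z})\]
be the restriction map, and let $V_t$ be the span of the $E_{i,\bar t}$. By Remark \ref{rem:index}(b), the numerical relations among the $E_i|_{Y_{\bar z}}$ do not depend on $z$. So $\dim r_z(V_t)$ is constant on $U$.

Restriction of differential forms defines a map of coherent sheaves on $Z$,
\[\theta:g^*R^1f_*\Omega^1_{X/T}\longrightarrow R^1\pi_*\Omega^1_{X/Z}.\]
Shrink $T$ and $U$ so that the two direct images are locally free and commute with base change there, and so that $\theta$ has constant rank on $U$. The geometric fiber of $\theta$ at $z\in U$ is then the pull-back on $H^1(\Omega^1)$ along the inclusion
\[Y_{\bar z}\subset X_t\otimes_{k(t)}\overline{k(z)}.\]
By Lemma \ref{lem:hodge} and Remark \ref{rem:field}, its rank is $\mathrm{rk}(r_z)$. So $\mathrm{rk}(r_z)$ is constant on $U$ as well.

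\smallskip
\emph{Step 3. Conclusion.}
The set $g(U)$ contains a dense open subset of $T$. For $t\in g(U)$, the open set $U$ contains the generic point $z$ of $Z_t$, and $Y_{\bar z}$ is the geometric generic fiber of $\pi_{\bar t}:X_{\bar t}\to Z_{\bar t}$. By Steps 1 and 2, $\pi_{\bar t}$ and the $E_{i,\bar t}$ form an adjoint fibration for $K_{X_{\bar t}}+aL_{\bar t}$. Proposition \ref{prop:formula} gives
\[a(X_{\bar t},L_{\bar t})=a,\qquad b(X_{\bar t},L_{\bar t})=\mathrm{rk}(r_z)-\dim r_z(V_t).\]
By Step 2 these numbers are the same for all $t\in g(U)$, including $t=\eta$.
\end{proof}

\end{document}
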